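# Optimal all-optical controlled phase gates in quantum dot molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radiative limit of the controlled phase gate based on hole tunneling in a quantum dot molecule. A Raman rotation through the dark exciton gives a leading error $K\gamma/\Omega$, independent of the tunneling rate $\tau$. Here $\gamma$ is the recombination rate, $\Omega$ is the peak laser coupling and $K=1.4934\ldots$ We prove that this constant is optimal for $\tau\ll\Omega$ among all gates that are short compared with the lifetime. We also give an exact four-pulse gate with fidelity above 0.9989 in 2.4 ps, at parameters for which adiabatic passage was reported to give 0.98 in 100 ps. Finally, we show that the least time-integrated hole population needed for the gate is exactly $1/\tau$.

## 1. Introduction

Electron spins in self-assembled quantum dots can be rotated by picosecond laser pulses [1], and two such spins have been entangled optically [2]. Proposed two-qubit gates rely on interactions between trions [3,4], exchange interactions [5,6] or the Zeno effect [7]. Chen, Sham and Waks [8] combined hole tunneling with Pauli blocking in a quantum dot molecule (QDM). Chen and Yang [9] made that gate adiabatic. They reported a fidelity of 0.98 in about 100 ps, rising to 0.998 in a cavity. Both versions fully populate a bright exciton, which, as shown below, costs an error of at least $\pi\gamma/8\tau$.

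Limits on decay errors are known for other systems. Wesenberg *et al* [10] bounded the excitation needed to entangle dipole-coupled ions. Sharper bounds for Rydberg atoms were found by Doultsinos *et al* [11] and Norrell *et al* [12]. Zhao *et al* [13] located the minimum Rydberg exposure of a globally driven blockade gate to within 0.16% by a computer-assisted proof. These results do not cover the QDM, where the blockade acts only after tunneling and one of the excited states is dark.

In this paper we optimize the QDM gate over all pulse shapes, detunings and biases. To leading order in $\gamma$ and $\tau/\Omega$, the best fidelity is

$$F=1-K\frac{\gamma}{\Omega},\qquad K=\int_0^{\pi/2}\sqrt{1-\tfrac14\sin^4\theta}\;d\theta=1.4934\ldots\tag{1}$$

The precise statement is equation (16). Compared with [8,9], the error is smaller by a factor that grows in proportion to $\Omega/\tau$. We also construct an exact gate at finite laser power, and a gate that minimizes the total hole population. All results are analytic.

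## 2. The basic model

We use the model of [8,9], with $\hbar=1$. Each dot holds one electron and is addressed by its own $\sigma^-$ laser, which does not act on spin $\uparrow$. A dot with spin $\downarrow$ has three configurations:

- $g$, the unexcited electron;
- $e$, the trion $|\downarrow\uparrow\Downarrow\rangle$;
- $x$, in which the hole of the trion has tunneled to the other dot.

For dot $j$ the Hamiltonian is

$$h_j=\delta_j|e\rangle\langle e|+(\delta_j-\Delta_j)|x\rangle\langle x|+\big(\Omega_j|e\rangle\langle g|+\tau|x\rangle\langle e|+{\rm H.c.}\big).\tag{2}$$

Here $\Omega_j(t)$ is the complex laser coupling and $\delta_j(t)$ is its detuning. The bias sets the offset $\Delta_1=-\Delta_2=\Delta$ between the hole levels. References [8,9] take $\Delta=0$.

The state $|\uparrow,\uparrow\rangle$ is stationary. The states $|\downarrow,\uparrow\rangle$, $|\uparrow,\downarrow\rangle$ and $|\downarrow,\downarrow\rangle$ evolve into unit vectors $a$, $b$ and $c$ in mutually orthogonal sectors:

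$$i\dot a=h_1a,\qquad i\dot b=h_2b,\qquad i\dot c=P(h_1\otimes1+1\otimes h_2)c.\tag{3}$$

The projector $P$ expresses Pauli blocking. It removes $xe$ and $ex$, which would put two identical holes in one dot, and $xx$, which is reached only through them.

The amplitudes $a_x,b_x$ belong to bright excitons $|\Downarrow\uparrow\rangle$. The amplitudes $c_{xg},c_{gx}$ belong to dark excitons $|\Downarrow\downarrow\rangle$. As in [9], the input is the equal superposition of the four spin states, so without decay the state is $\psi=\frac12(|\uparrow,\uparrow\rangle+a+b+c)$.

## 3. Implementation of the two-qubit phase gate

Up to single-qubit phases $\alpha_1,\alpha_2$, a controlled phase gate of duration $T$ requires

$$a(T)=e^{i\alpha_1}|g\rangle,\qquad b(T)=e^{i\alpha_2}|g\rangle,\qquad c(T)=-e^{i(\alpha_1+\alpha_2)}|gg\rangle.\tag{4}$$

It is convenient to write the amplitudes of $(g,e,x)$ as $(A,-iB,-C)$. For real $\Omega_j$ and level energies $(0,0,\epsilon)$, they obey

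$$\dot A=-\Omega_jB,\qquad\dot B=\Omega_jA-\tau C,\qquad\dot C=\tau B-i\epsilon C.\tag{5}$$

### 3.1. An exact gate with four square pulses

Let $\delta_j=\Delta=0$. Equation (5) is then a rotation of $(A,B,C)$ with angular velocity $(\tau,0,\Omega_j)$. Put $v(\beta)=(0,\cos\beta,\sin\beta)$ and $\alpha=\pi-\pi/\sqrt2$.

First, apply $\Omega_1=\tau/\sin\alpha$. With $W^2=\Omega_1^2+\tau^2$, both $a$ and $c$ follow

$$A=\frac{\tau^2+\Omega_1^2\cos Wt}{W^2},\qquad B=\frac{\Omega_1}{W}\sin Wt,\qquad C=\frac{\tau\Omega_1}{W^2}(1-\cos Wt).\tag{6}$$

Stop at $t_1=W^{-1}\arccos(-\sin^2\alpha)$, when this vector equals $v(\alpha)$.

Second, apply $\Omega_2=\tau$ and then $\Omega_2=-\tau$, each for a time $\pi/(\sqrt2\tau)$. These are $\pi$ rotations about $(1,0,1)$ and $(1,0,-1)$, and their product is ${\rm diag}(-1,1,-1)$. Hence $b$ becomes $-|g\rangle$. In $c$, the chain $(ee,eg,xg)$ obeys the same equations, so $v(\alpha)$ becomes $v(-\alpha)$. In $a$, free tunneling turns $v(\alpha)$ into $v(\alpha+\sqrt2\pi)$, which is also $v(-\alpha)$.

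Finally, apply $\Omega_1=-\tau/\sin\alpha$ for a time $t_1$. Reversing the signs of $t$ and $\Omega_1$ in (6) shows that this takes $v(-\alpha)$ to $(1,0,0)$.

Only $|\uparrow,\downarrow\rangle$ has changed sign, and no approximation has been made. The duration is $2t_1+\sqrt2\pi/\tau\approx7.25/\tau$.

### 3.2. A gate through the dark exciton

We now bias the molecule far from the tunneling resonance, so that laser 1 drives $g\to x$ as a Raman transition. Laser 2 is far detuned. It lowers $gg$ by a Stark shift $s$, but Pauli blocking prevents it from shifting $xg$. The Raman transition can therefore be resonant for the dark exciton and detuned by $s$ for the bright one. One full Rabi cycle then gives the conditional sign. A cycle on a spectrally isolated transition also underlies [5], and Stark control of indirect excitons was studied in [14].

Take units with $\Omega=1$ and fix $0<\tau\le1$. Let $\lambda$ be small, and let the slow time $u=\lambda^2t$ run over a fixed interval. Choose smooth envelopes $0\le f(u)<1$ and $0\le f_2(u)\le1$ that vanish near its ends, with $f_2=1$ on an open interval containing the support of $f$. Require $\theta(u)=\int_0^uf\,du'$ to end at $\pi$. Define

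$$w(r)=1-\tfrac14(1-r^2)^2,\qquad q=w(\cos\theta)^{-1/4},\qquad s=\lambda qf_2^2.$$

The controls are

$$\Delta=\frac{\tau^2}{\lambda^2},\quad\Omega_1=\tau f,\quad\delta_1=\Delta-s+\lambda^2(1-f^2),\quad\Omega_2=f_2,\quad\delta_2=\frac1{\lambda q}.\tag{7}$$

The bias is static, so the gate is all-optical.

We call $g$ the low block of $a$ and of $b$, and $\{gg,xg\}$ the low block of $c$. In $b$ and $c$ the low block is separated from the other levels by a gap of order $1/\lambda$. In $a$, eliminating $e$ leaves

$$-\lambda^2f^2+\begin{pmatrix}0&-\lambda^2f\\-\lambda^2f&-s\end{pmatrix}+O(\lambda^4)$$

on $(g,x)$. The gap is thus of order $\lambda$ on the support of $f$, and elsewhere $g$ is uncoupled.

In each sector, a unitary $1+O(\lambda)$ with $u$-derivatives $O(\lambda)$ therefore decouples the low block at each instant. Its time dependence adds terms $O(\lambda^3)$ to the Hamiltonian. As in the usual adiabatic iteration [15], a second rotation, of size $O(\lambda^3)/{\rm gap}=O(\lambda^2)$, reduces the off-block terms to $O(\lambda^4)$. Since $T=O(\lambda^{-2})$, dropping these terms changes the state by $O(\lambda^2)$.

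Second-order perturbation theory gives the low-block Hamiltonians, up to $O(\lambda^3)$, as

$$H_a=-\lambda^2f^2,\qquad H_b=-s,\qquad H_c=H_a+H_b-\lambda^2f\sigma_x,\tag{8}$$

where $\sigma_x=|gg\rangle\langle xg|+{\rm H.c.}$ Let $V$ be the low-block propagator of $c$ divided by those of $a$ and $b$. Then $V=\exp(i\pi\sigma_x)+O(\lambda)=-1+O(\lambda)$, as (4) requires.

The $O(\lambda)$ remainder can be calibrated away. Replace $f$ by $(1+\mu_1)f$ in $\Omega_1$ and $\delta_1$, and add $\lambda^2f(\mu_2\cos2\theta+\mu_3\sin2\theta)$ to $\delta_1$. At $\lambda=\mu=0$, the derivatives of $V$ with respect to $\mu_1,\mu_2,\mu_3$ are nonzero real multiples of $i\sigma_x,i\sigma_z,i\sigma_y$. By the implicit function theorem, some $\mu=O(\lambda)$ gives $V|gg\rangle=-|gg\rangle$ exactly. Equation (4) then holds with amplitude error $O(\lambda^2)$.

During the gate $|c_{gg}|=|\cos\theta|+O(\lambda)$. The dressing gives, up to $O(\lambda^2)$,

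$$a_x=-\frac{\lambda f}{q}\,a_g,\qquad b_e=-\lambda qf_2\,b_g,\qquad c_{ge}=-\lambda qf_2\,c_{gg}.\tag{9}$$

All other trion and bright-exciton amplitudes are $O(\lambda^2)$.

### 3.3. A gate with the least hole population

If the dark exciton is not long lived, the relevant cost is $D=\int\langle\psi|N_h|\psi\rangle\,dt$, where $N_h$ counts all holes. With instantaneous pulses, the gate of [8] has $D=\pi/2\tau$. We construct a gate with $D=1/\tau$, likewise in the limit of strong lasers.

A far-detuned laser 2 produces a Stark shift $s(t)$, with a trion population that vanishes as its detuning grows at fixed $s$. Two tones of opposite detuning provide either sign of $s$. Take $\delta_1=0$, $\Delta=-\epsilon(t)$ and $s=-2\epsilon(t)$. A far-detuned tone on dot 1, with a matching $\delta_1$, can replace this bias sweep.

After the phase of $b$ is removed, $c$ obeys (5) with $-\epsilon$ in place of $\epsilon$. If $a$ is described by $(A,B,C)$, then $c$ is described by $(A^*,B^*,C^*)$.

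In units with $\tau=1$, define

$$G(t)=\frac{\sinh t\cosh t-t}{\sinh^3t}=\int_0^1\frac{2y^2\,dy}{\sqrt{1+y^2\sinh^2t}}.$$

The integral shows that $|\dot G/G|\le|\tanh t|<1$. We may therefore define $\chi\in(0,\pi/2)$ by $\cos2\chi=\dot G/G$. Put $r_\pm=(Ge^{\pm t}/2)^{1/2}$ and

$$\begin{aligned}A&=r_-\cos\chi-ir_+\sin\chi,\qquad B=C^*=r_-\sin\chi+ir_+\cos\chi,\\ \Omega_1&=\dot\chi+\sin\chi\cos\chi.\end{aligned}\tag{10}$$

Since $\dot r_-=-r_-\sin^2\chi$ and $\dot r_+=r_+\cos^2\chi$, the first two equations of (5) hold. Moreover,

$$|B|^2=\tfrac12\frac{d}{dt}(G\sinh t),\qquad|A|^2+2|B|^2=G\cosh t+|B|^2=1.$$

Differentiating the last identity and using (5) gives $d|C|^2/dt=2\,{\rm Re}(C^*B)$. As $C\ne0$, this is exactly the condition for the third equation of (5) to define a real $\epsilon(t)$.

As $t$ runs from $-\infty$ to $\infty$, $A$ goes from $1$ to $-i$ and $A^*$ goes from $1$ to $i$. This is the gate (4). The hole number is $|B|^2$, and $G\sinh t$ goes from $-1$ to $1$, so $D=1/\tau$. Truncating the pulses to a finite window causes errors exponentially small in its length.

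## 4. Fidelity and conclusion

### 4.1. The radiative error

We use the master equation of [9] with equal rates in the two dots:

$$\dot\rho=-i[H,\rho]+\sum_{j=1}^2L_j\rho L_j^\dagger-\tfrac12\{\Gamma,\rho\},\qquad\Gamma=\sum_jL_j^\dagger L_j.\tag{11}$$

Here $H$ generates (3), and $L_j/\sqrt\gamma$ removes a bright electron-hole pair from dot $j$. As in [8], trions and bright excitons decay. A bright exciton leaves behind an uncoupled state outside the qubit space. The fidelity $F$ is the expectation of $\rho(T)$ in the ideal output (4), with the best choice of $\alpha_1,\alpha_2$.

Define

$$\begin{aligned}n_1&=|a_e|^2+|c_{eg}|^2+|c_{ee}|^2,&\xi_1&=a_g^*a_e+c_{gg}^*c_{eg}+c_{ge}^*c_{ee},\\ n_2&=|b_e|^2+|c_{ge}|^2+|c_{ee}|^2,&\xi_2&=b_g^*b_e+c_{gg}^*c_{ge}+c_{eg}^*c_{ee},\end{aligned}$$

and

$$\ell_j=n_j-\tfrac14|\xi_j|^2,\qquad n=|a_x|^2+|b_x|^2+n_1+n_2,\qquad\ell=|a_x|^2+|b_x|^2+\ell_1+\ell_2.$$

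In the state $\psi$ we have $\langle\Gamma\rangle=\gamma n/4$ and $\langle L_j\rangle=\sqrt\gamma\,\xi_j/4$. The Cauchy–Schwarz inequality gives $|\xi_j|^2\le2n_j$, so $\ell_j\ge n_j/2$. Put

$$E=\frac14\int_0^T\ell\,dt,\qquad p=\frac\gamma4\int_0^Tn\,dt\le2\gamma E.\tag{12}$$

We need two estimates of $F_\psi=\langle\psi|\rho|\psi\rangle$. The first holds to all orders in $\gamma$:

$$1-F_\psi\le p.\tag{13}$$

To prove it, let $\tilde\psi$ evolve under $H-i\Gamma/2$, and set $r=|\langle\psi|\tilde\psi\rangle|$. Since $\rho\ge|\tilde\psi\rangle\langle\tilde\psi|$, we have $F_\psi\ge r^2$. Also

$$\frac d{dt}\langle\psi|\tilde\psi\rangle=-\tfrac12\langle\psi|\Gamma|\tilde\psi\rangle,\qquad\int\langle\tilde\psi|\Gamma|\tilde\psi\rangle\,dt=1-\|\tilde\psi\|^2\le1-r^2.$$

Cauchy–Schwarz gives $(1-r)^2\le p(1-r^2)/4$, and hence $1-r^2\le p(1+r)^2/4\le p$.

The second estimate holds for small $\gamma T$, with constants independent of the controls:

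$$1-F_\psi=\gamma E\,[1+O(\gamma T)],\qquad1-F\ge\gamma E\,[1-O(\gamma T)].\tag{14}$$

To prove it, let $\Pi=|\psi\rangle\langle\psi|$. Then $\dot F_\psi={\rm Tr}(M\rho)$, where $M=\sum_jL_j^\dagger\Pi L_j-\frac12\{\Gamma,\Pi\}$ satisfies

$$\langle\psi|M|\psi\rangle=-\gamma\ell/4,\qquad\|M\|=O(\gamma),\qquad\|M\psi\|=O(\gamma\sqrt n).$$

Split $\rho-\Pi$ into blocks with respect to $\Pi$. By (13), the diagonal blocks have trace norm at most $p$. The dissipator applied to $\Pi$ has trace norm $O(\gamma\sqrt n)$, and the evolution (11) is contractive. The off-diagonal blocks are therefore $O(\gamma\int\sqrt n\,dt)=O(\sqrt{\gamma Tp})$. It follows that $\int{\rm Tr}[M(\rho-\Pi)]\,dt=O(\gamma Tp)$, which is the first relation. The same block estimates show that the largest eigenvalue of $\rho$ exceeds $F_\psi$ by $O(\gamma Tp)$, which gives the second.

We can now see what limits the earlier schemes. By (3), $\arcsin|a_x|$ changes at a rate of at most $\tau$. Filling and emptying the bright exciton therefore requires $\int|a_x|^2dt\ge\pi/2\tau$, so that

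$$E\ge\pi/8\tau,\tag{15}$$

however strong the lasers are.

### 4.2. The optimal fidelity

Consider families of controls, indexed by $\gamma\to0$, with $|\Omega_j(t)|\le\Omega$ and $\gamma T\to0$. The detunings and the bias are arbitrary and may depend on time. Let $\mathcal E$ be the infimum of $\liminf(1-F)/\gamma$ over all such families. Our main result is

$$\frac1{2\Omega}\le\mathcal E\le\frac K\Omega\quad\text{for all }0<\tau\le\Omega,\qquad\lim_{\tau/\Omega\to0}\Omega\,\mathcal E=K.\tag{16}$$

We again set $\Omega=1$.

**Upper bound.** For the gate of section 3.2, equation (9) gives

$$\ell=\lambda^2\left[f^2/q^2+q^2f_2^2\,w(\cos\theta)\right]+O(\lambda^3).$$

Hence

$$E=\frac14\int(f^2+f_2^2)\sqrt{w(\cos\theta)}\,du+O(\lambda).$$

Choose $\lambda^2=\gamma^{3/4}$. Then $\gamma T\to0$, and the coherent amplitude error $O(\lambda^2)$ is $o(\sqrt\gamma)$. Since $\sqrt{1-F}\le\sqrt{1-F_\psi}+O(\lambda^2)$, equation (14) gives $1-F\le\gamma[E+o(1)]$.

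Now let $f$ and $f_2$ approach the indicator function of an interval of length $\pi$. The leading term of $E$ tends to $\frac12\int_0^\pi\sqrt{w(\cos\theta)}\,d\theta=K$.

**Lower bound for all $\tau\le1$.** Pass to the interaction picture of the diagonal terms in (2). This changes the phases of the $\Omega_j$ and replaces $\tau$ by couplings $\tau_j(t)$ of modulus $\tau$. It leaves $n$ and $\ell$ unchanged.

We compare $c$ with the unblocked evolution through the overlap $Z=\langle a\otimes b|c\rangle$. An overlap of this kind gives the non-sharp analytic bound in [13]. Initially $Z=1$. Along a family with $(1-F)/\gamma$ bounded, (14) shows that $E$ is bounded, and (13) then shows that $\psi(T)$ approaches the form (4). Thus $Z(T)\to-1$, and it suffices to bound $E$ from below.

Only the blocked transitions contribute to the derivative of $Z$:

$$\dot Z=ia_x^*b_e^*(\Omega_2c_{xg}+\tau_1c_{ee})+ib_x^*a_e^*(\Omega_1c_{gx}+\tau_2c_{ee}).\tag{17}$$

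Therefore

$$|\dot Z|\le\sqrt2\,(|a_xb_e|+|b_xa_e|)\le|a_x|^2+|b_x|^2+\tfrac12(|a_e|^2+|b_e|^2)\le\ell.$$

Integration gives $4E\ge|1-Z(T)|$, so $\mathcal E\ge\frac12$.

**Sharp lower bound.** We may assume $E\le2$, so that $\int n\,dt\le16$. Since $d|a_x|^2/dt\le2\tau|a_ea_x|\le\tau n$, and likewise for $b_x$,

$$|a_x|,\ |b_x|\le4\sqrt\tau.$$

We write $\simeq$ for equality up to terms $O(\sqrt\tau\,n)$, whose time integrals are $O(\sqrt\tau)$. In particular, any quantity $O(n)$ may be dropped when it multiplies $a_x$, $b_x$ or $\tau$.

Fix a Lipschitz function $\varphi\ge0$ on $[-1,1]$ with

$$\varphi(y)^2(1-y^2)\le w(y),\tag{18}$$

and let $\Phi$ be a primitive of it. All constants below depend only on $\varphi$. Put

$$m=c_{gg},\qquad R=1+|m|^2,\qquad y={\rm Re}(a_g^*b_g^*m).$$

Because ${\rm Re}\,Z-y=O(\sqrt n)$, equation (17) gives

$$\frac d{dt}\Phi({\rm Re}\,Z)\simeq{\rm Re}\big[i\varphi(y)\,\Omega_2a_x^*c_{xg}\,b_e^*\big]+(1\leftrightarrow2).\tag{19}$$

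Laser 2 cannot dress $b$ without also dressing $c$. To use this fact, introduce $\eta=b_gc_{ge}-b_em=O(\sqrt n)$. The coupling $\Omega_2$ cancels from its derivative:

$$i\dot\eta=\Omega_1^*(b_gc_{ee}-b_ec_{eg})+\tau_2^*(b_gc_{gx}-b_xm)=O(\sqrt n+\tau).$$

Define

$$J_1=k\,a_x^*b_e\eta^*,\qquad k=\varphi(y)\,c_{xg}\,m\,b_g^*/R,$$

and define $J_2$ by exchanging the dots. Both are $O(\sqrt\tau)$ at all times.

By (3), the derivatives of $a_g$, $b_g$, $m$ and $c_{xg}$ are $O(\sqrt n)$, so $\dot k=O(\sqrt n)$. Also $\dot a_x=O(\tau\sqrt n)$ and $\dot b_e=-i\Omega_2b_g+O(\tau\sqrt n)$. Only one term of $\dot J_1$ therefore survives:

$$\dot J_1\simeq-i\Omega_2b_g\,k\,a_x^*\eta^*.$$

Subtracting its real part from (19) replaces $b_e^*$ by

$$b_e^*+\frac{|b_g|^2m\eta^*}{R}=\frac{b_g^*\xi_2^*}{R}+O(n),$$

where we used $|b_g|^2=1-O(n)$. Thus $\Lambda=\Phi({\rm Re}\,Z)-{\rm Re}(J_1+J_2)$ satisfies

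$$\dot\Lambda\simeq{\rm Re}\big[i\varphi(y)\,\Omega_2a_x^*c_{xg}\,b_g^*\xi_2^*/R\big]+(1\leftrightarrow2).\tag{20}$$

We have $|c_{xg}|^2\le1-|m|^2\le1-y^2$, and $w$ is even and increasing on $[0,1]$. Hence (18) gives

$$\varphi(y)^2|c_{xg}|^2\le w(|m|)=R(1-R/4).$$

Cauchy–Schwarz also gives $|\xi_2|^2\le(R+n)n_2$. The first term in (20) is therefore bounded in modulus by

$$|a_x||\xi_2|\sqrt{\frac1R-\frac14}\le|a_x|\sqrt{\ell_2+n^2}\le\tfrac12\big(|a_x|^2+\ell_2\big)+O(\sqrt\tau\,n).$$

Adding the second term yields $|\dot\Lambda|\le\ell/2+O(\sqrt\tau\,n)$. We integrate and let $Z(T)\to-1$, obtaining

$$\int_{-1}^1\varphi(y)\,dy\le2\mathcal E+O(\sqrt\tau).$$

Let $\tau\to0$, and then let $\varphi$ increase to $\sqrt{w(y)/(1-y^2)}$. The left side tends to $2K$. This completes the proof of (16).

### 4.3. The least hole population

Let $z=\sum_{i,j\in\{g,e\}}a_i^*b_j^*c_{ij}$. The laser terms cancel from its derivative, leaving

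$$\dot z=i\tau a_x^*(b_g^*c_{eg}+b_e^*c_{ee})-i\tau a_e^*b_g^*c_{xg}+(1\leftrightarrow2).$$

Consequently

$$|\dot z|\le\frac\tau2\big(n+|c_{xg}|^2+|c_{gx}|^2\big)=2\tau\langle N_h\rangle.$$

A gate takes $z$ from $1$ to $-1$, so $D\ge1/\tau$ for any controls. Together with section 3.3, this shows that the infimum of $D$ is exactly $1/\tau$. If dark and bright states all decay at the rate $\gamma$, the least decay probability is therefore $\gamma/\tau$ to first order.

### 4.4. Fidelity of the square-pulse gate

For the gate of section 3.1, the first and last pulses each contribute $\int_0^{t_1}(2B^2+C^2)\,dt<1.283/\tau$ to $\int n\,dt$, by (6). During the two middle pulses, $a$, $b$ and $c$ contribute

$$\frac{\sqrt2\pi}{\tau},\qquad\frac58\,\frac{\sqrt2\pi}{\tau},\qquad\frac{\sqrt2\pi-2\sin2\alpha}{\tau},$$

respectively. The total is below $12.31/\tau$, so (13) gives

$$1-F<3.08\,\gamma/\tau.\tag{21}$$

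Take the values stated in [9], $\gamma=1\ {\rm ns}^{-1}$ and $\tau=2\ {\rm meV}=3.04\ {\rm ps}^{-1}$. The gate then lasts 2.4 ps and has $F>0.9989$ without a cavity. Its couplings are 3.82 and $3.04\ {\rm ps}^{-1}$, below the peak values 4.43 and $3.54\ {\rm ps}^{-1}$ used there. Unlike adiabatic passage, it needs timed pulses and a known $\tau$.

Reference [8] quotes $\pi/2\tau=3.27$ ps for the same 2 meV, which corresponds to $\tau=0.48\ {\rm ps}^{-1}$. With that value the gate lasts 15 ps and has $F>0.993$.

### 4.5. Scope and conclusion

Our results concern the model (2), (3) and (11). Like the calculation in [9], it omits phonons, hole mixing, spin precession and electron-hole exchange. It also omits the laser coupling of the bright exciton to the empty dot. This requires the couplings and $\delta_2$ to be small compared with the exciton-trion splitting, about 4 meV in [8]. The gates of sections 3.2 and 3.3 reach their bounds only at large detuning, so we claim no device fidelity for them. Equation (16) does not cover gates slower than the lifetime, which could use the decay itself through the Zeno effect.

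In conclusion, the tunneling rate does not limit the radiative error of the QDM phase gate in this model. Routing the gate through the dark exciton lowers the error from order $\gamma/\tau$ to $K\gamma/\Omega$, and the constant $K$ is optimal for strong driving. What tunneling does fix is the least integrated hole population, which is exactly $1/\tau$.
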